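\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cha}{\mathrm{char}\,}

\begin{document}
\title[The integers in rings of entire functions]{An elementary uniform interpretation of the integers in rings of entire functions of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia-Fritz and Pasten proved that a single list of positive existential formulas interprets the ring of integers in all rings of one variable non-Archimedean entire functions of positive characteristic. We give a short proof from first principles, which treats all primes alike and does not involve B\"uchi's problem. It rests on a descent on a conic and on a divisibility criterion for multiplication. The descent also answers their question about Pell equations with an arbitrary non-constant entire parameter.
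\end{abstract}

\maketitle

\section{Introduction and results}

The purpose of this note is to give an elementary proof of a theorem of Garcia-Fritz and Pasten \cite{GP} on Hilbert's tenth problem for non-Archimedean entire functions. We begin with the notation.

Throughout, $R$ is an integral domain with a non-Archimedean absolute value $|\cdot|$. The absolute value may be trivial, and $R$ need not be complete. The ring of entire functions over $R$ is
$$
\Acal_R=\Big\{\sum_{n\ge 0}c_nt^n\in R[[t]] : |c_n|r^n\to 0\mbox{ for every real }r>0\Big\},
$$
viewed as a structure for the language $L_t=\{0,1,t,+,\cdot,=\}$. The elements of $R$ are called constants.

For the trivial absolute value one has $\Acal_R=R[t]$. Denef \cite{Denef0,Denefp} showed that the positive existential theory of this ring is undecidable, and Pasten, Pheidas and Vidaux \cite{PPV} obtained a version that is uniform over the positive characteristics. Lipshitz and Pheidas \cite{LipPhe} proved undecidability for $\Acal_{\C_p}$. The general case is the following result, which is the main theorem of \cite{GP} (Theorem 1.2 there).

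\begin{theorem}[Garcia-Fritz and Pasten]\label{ThmMain}
The ring $(\Z;0,1,+,\cdot,=)$ has a uniform positive existential interpretation in the class of all $L_t$-structures $\Acal_R$ with $\cha R>0$.
\end{theorem}

The proof is completed in Section \ref{SecFinal}. We also treat characteristic zero, which takes a few lines (Section \ref{SecZero}), and so we recover the undecidability results of \cite{GP} as well.

\begin{corollary}\label{CorUndec}
For every $R$, the positive existential $L_t$-theory of $\Acal_R$ is undecidable. Moreover, if $C$ is a non-empty collection of rings $R$ of positive characteristic, no algorithm decides whether a positive existential $L_t$-sentence holds in $\Acal_R$ for all $R\in C$. The same is true with `some' in place of `all' and, for infinite $C$, with `infinitely many' or `all but finitely many'.
\end{corollary}

The original proof of Theorem \ref{ThmMain}, which is the only earlier one that we know, runs as follows. The equation $X^2-(t^2-1)Y^2=1$ is solved in $\Acal_R$ by means of quotients of rings of analytic functions in two variables, with a separate equation for characteristic $2$. That method does not allow a general parameter in place of $t$, as Denef's definition of the Frobenius relation would require. For $p\ge 17$ the relation is obtained instead from the solution of B\"uchi's problem for polynomials \cite{PheVid}, and multiplication is then supplied by Theorem 4.3 of \cite{PPV}. The six smaller primes are handled with a theorem of Pheidas \cite{PheidasII}, and the resulting seven interpretations are glued together. Later definitions of Frobenius orbits, due to Pasten \cite{Pasten} and Daans \cite{Daans}, concern algebraic function fields; the recent work of Fehm \cite{Fehm} in that setting still takes multiplication from \cite{PPV}.

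Our proof of Theorem \ref{ThmMain} quotes none of these results and makes no distinction between primes. Two ingredients account for the saving.

The first is a direct solution of
$$
(x-y)^2=(a-2)(xy-1),\qquad x\equiv y\equiv 1 \bmod (a-2)
$$
for \emph{every} non-constant $a\in\Acal_R$, in every characteristic (Theorem \ref{ThmConic}). The congruences force the Gauss norms of $x$ and $y$ to be at least $1$ at large radii. Because of this, a descent at one radius controls all larger radii. Denef's definition of the Frobenius relation then becomes available, with a single formula for all $p$.

The second is that positive integers with $q\ge m+k$ satisfy
$$
k=mn\quad\mbox{if and only if}\quad qn+1\mid qk+m
$$
(Lemma \ref{LemmaDigits}). Taking for $q$ a power of $p$, this defines multiplication of exponents on the set $\{t,t^2,t^3,\ldots\}$ in one step.

The remaining ideas are borrowed, although we prove everything that we use. The descent step is classical Vieta jumping; see \cite{Lemmermeyer} for its relation to Pell conics. The use of Chebyshev polynomials, and the detection of powers of $p$ by the shift $T\mapsto T+1$, are due to Denef \cite{Denef0,Denefp}. Recovering multiplication from addition and multiplication by powers of $p$ is the strategy of \cite{Denefp,PheidasII,PPV}. The use of Gauss norms in this problem, and our formula for the set of powers of $t$, follow \cite{GP}. Finally, forcing several Frobenius exponents to agree by applying the relation to a combination of the arguments is a standard device; see for instance Lemma 2.3 of \cite{Fehm}.

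\section{Uniform interpretation}\label{SecUnif}

We use the notion from \cite{PPV,GP}. A \emph{uniform positive existential interpretation} of $\Z$ in a class of $L_t$-structures is a list of positive existential $L_t$-formulas $\phi_L,\phi_0,\phi_1,\phi_=,\phi_+,\phi_\times$, without parameters, having the following property. In each structure of the class, the set of tuples defined by $\phi_L$ admits a surjection $\theta$ onto $\Z$ such that the other five formulas define the preimages under $\theta$ of $\{0\}$, $\{1\}$, equality, and the graphs of addition and multiplication.

Such a list effectively translates each Diophantine equation over $\Z$ into a positive existential $L_t$-sentence. The sentence holds in every member of the class if the equation is solvable, and in no member otherwise. Solvability of Diophantine equations over $\Z$ is undecidable \cite{Mat}, so Corollary \ref{CorUndec} follows from Theorems \ref{ThmMain} and \ref{ThmZero}.

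In formulas, $f\mid g$ abbreviates $\exists h\,(g=fh)$, and minus signs are to be removed by expanding and transposing terms. Divisibility and congruences between entire functions are always meant in $\Acal_R$.

\section{Non-Archimedean entire functions}

For $f=\sum c_nt^n\in\Acal_R$ and $r>0$, write $f(0)=c_0$ and let $|f|_r=\max_n|c_n|r^n$ be the Gauss norm. The first lemma collects standard facts.

\begin{lemma}\label{LemmaGauss} Let $f\in\Acal_R$.
\begin{enumerate}
\item Each $|\cdot|_r$ is a non-Archimedean absolute value on $\Acal_R$.
\item The function $r\mapsto|f|_r$ is continuous and non-decreasing.
\item If $f$ is non-constant, then $|f|_r\to\infty$ as $r\to\infty$, and $f$ is transcendental over $R$.
\item If $f$ divides a non-zero polynomial of degree $d$, then $f$ is a polynomial of degree at most $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only $|fg|_r\ge|f|_r|g|_r$ needs an argument. Let $f=\sum c_nt^n$ and $g=\sum d_nt^n$ be non-zero, and let $i,j$ be the least indices at which the two maxima are attained. In the coefficient of $t^{i+j}$ in $fg$, the term $c_id_j$ has strictly larger absolute value than all the others. This gives the inequality.

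(2) On any interval $(0,\rho]$ the function is the uniform limit of the continuous non-decreasing functions $\max_{n\le N}|c_n|r^n$.

(3) The first assertion is clear. It implies that for non-zero $Q\in R[T]$ and large $r$, the leading term of $Q(f)$ has strictly larger norm than the others, so $Q(f)\ne0$.

(4) If $fg=Q$ is a non-zero polynomial of degree $d$, then for $r\ge1$ we have $|c_n|r^n\le|f|_r\le|Q|_r/|g|_1=O(r^d)$. Thus $c_n=0$ for $n>d$.
\end{proof}

\begin{lemma}\label{LemmaOne}
Let $s,x\in\Acal_R$. If $|s|_r>|s(0)|$ and $x\equiv1\bmod s$, then $|x|_r\ge1$.
\end{lemma}
\begin{proof}
Write $x=1+sg$ and suppose that $|x|_r<1$. Then also $|x(0)|<1$, so $|sg|_r=1=|s(0)g(0)|$. This is impossible, since $|s|_r>|s(0)|$ and $|g|_r\ge|g(0)|>0$.
\end{proof}

\section{Analytic solutions of a Pell-type equation}

\subsection{The descent}

Consider the positive existential formula
$$
\sigma(a,x,y):\quad \big((x-y)^2=(a-2)(xy-1)\big)\wedge(a-2\mid x-1)\wedge(a-2\mid y-1).
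$$

\begin{theorem}\label{ThmConic}
Let $a\in\Acal_R$ be non-constant, and define $x_n\in\Acal_R$ for $n\in\Z$ by
$$
x_0=x_1=1,\qquad x_{n+1}+x_{n-1}=ax_n.
$$
Then $\sigma(a,x,y)$ holds in $\Acal_R$ if and only if $(x,y)=(x_n,x_{n+1})$ for some $n\in\Z$.
\end{theorem}
\begin{proof}
Put $s=a-2$, and let $\Sigma$ be the set of pairs $(x,y)$ satisfying $\sigma(a,x,y)$. It contains $(1,1)$. The equation in $\sigma$ can be rewritten as
\begin{equation}\label{EqVieta}
y(ax-y)=x^2+s,
\end{equation}
and $ax-y\equiv2-1=1\bmod s$ on $\Sigma$. Hence $\Sigma$ is stable under the involutions
$$
(x,y)\mapsto(y,x),\qquad (x,y)\mapsto(x,ax-y).
$$
The recurrence gives $x_{1-n}=x_n$, so these involutions act on the pairs $(x_n,x_{n+1})$ by $n\mapsto-n$ and $n\mapsto1-n$. These pairs therefore form the orbit of $(1,1)$ under the group generated by the involutions. We must show that every orbit in $\Sigma$ contains $(1,1)$.

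Fix $\rho>0$ such that $c:=|s|_\rho>\max\{1,|s(0)|\}$. Let $r\ge\rho$ and $(x,y)\in\Sigma$. By Lemma \ref{LemmaOne} we have $|x|_r,|y|_r\ge1$. Put $h_r(x,y)=\max\{|x|_r,|y|_r\}$.

Suppose that $h_r(x,y)>1$, say with $|x|_r\le|y|_r$. Then $|xy|_r>1$, so
$$
|x-y|_r^2=|s|_r|x|_r|y|_r>|x|_r^2.
$$
By the strong triangle inequality $|x-y|_r=|y|_r$. Substituting this above, and then using \eqref{EqVieta}, we find
\begin{equation}\label{EqDescent}
|y|_r=|s|_r|x|_r,\qquad |ax-y|_r=\frac{|x^2+s|_r}{|y|_r}\le\frac{|s|_r|x|_r^2}{|s|_r|x|_r}=|x|_r.
\end{equation}

Take first $r=\rho$. By \eqref{EqDescent}, whenever $h_\rho>1$ we can move within the orbit so as to divide $h_\rho$ by $c$. Since $c>1$ and $h_\rho\ge1$ on $\Sigma$, every orbit contains a pair $(x,y)$ with $h_\rho(x,y)=1$.

Now fix this pair and let $r\ge\rho$ vary. By the first equality in \eqref{EqDescent}, the continuous function $r\mapsto h_r(x,y)$ takes no value in the interval $(1,c)$. It equals $1$ at $\rho$, hence it equals $1$ for all $r\ge\rho$. So $x$ and $y$ are constants, by Lemma \ref{LemmaGauss}(3). As the non-constant function $s$ divides $x-1$ and $y-1$, Lemma \ref{LemmaGauss}(4) gives $x=y=1$.
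\end{proof}

\subsection{Chebyshev polynomials}

Define $D_n\in\Z[T]$ by $D_0=2$, $D_1=T$ and $D_{n+1}=TD_n-D_{n-1}$. These are the Chebyshev polynomials in Dickson's normalization. By induction, $D_n$ is monic of degree $n$ for $n\ge1$, and
\begin{equation}\label{EqDickson}
D_n(z+z^{-1})=z^n+z^{-n}\qquad(n\ge0).
\end{equation}

\begin{corollary}\label{CorCheb}
Let $a,b\in\Acal_R$ with $a$ non-constant. The formula
$$
\chi(a,b):\quad\exists x,y,\ \sigma(a,x,y)\wedge(b=x+y)
$$
holds if and only if $b=D_n(a)$ for some $n\ge0$.
\end{corollary}
\begin{proof}
The sums $x_n+x_{n+1}$ are unchanged by $n\mapsto-n$. They satisfy the same recurrence as $D_n(a)$, and they equal $2$ and $a$ for $n=0$ and $n=1$.
\end{proof}

\section{The case of characteristic zero}\label{SecZero}

This section is needed only for Corollary \ref{CorUndec}. The result is Theorem 5.1 of \cite{GP}, and the argument is that of \cite{Denef0,LipPhe} in our coordinates.

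\begin{theorem}\label{ThmZero}
The ring $\Z$ has a uniform positive existential interpretation in the class of all $\Acal_R$ with $\cha R=0$.
\end{theorem}
\begin{proof}
Take $a=t+2$ in Theorem \ref{ThmConic}. From $x_{n+1}-x_n=(x_n-x_{n-1})+tx_n$ and $x_n\equiv1\bmod t$ we get $x_{n+1}-x_n\equiv nt\bmod t^2$ for all $n\in\Z$. Therefore
$$
\phi_L(f):\quad\exists x,y,\ \sigma(t+2,x,y)\wedge(t^2\mid y-x-tf)
$$
defines the subring $\{f:f(0)\in\Z\}$. Let $\theta(f)=f(0)$. The other five formulas are $t\mid f$, $t\mid f-1$, $t\mid f-g$, $t\mid f+g-h$ and $t\mid fg-h$, with $\phi_L$ imposed on each argument.
\end{proof}

\section{The $p^e$-th power relation}

In this section and the next, $\cha R=p>0$. Powers of $p$ include $p^0=1$. None of our formulas will depend on $R$ or on $p$.

\begin{theorem}\label{ThmFrob}
Let $a,b\in\Acal_R$ with $a$ non-constant. The formula
$$
\beta(a,b):\quad\chi(a,b)\wedge\chi(a+1,b+1)
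$$
holds if and only if $b=a^q$ for some power $q$ of $p$.
\end{theorem}
\begin{proof}
If $q$ is a power of $p$, then \eqref{EqDickson} gives $D_{qk}=D_k^q$ in $\F_p[T]$, and in particular $D_q=T^q$. Thus $b=a^q$ implies $b=D_q(a)$ and $b+1=D_q(a+1)$, so that $\beta(a,b)$ holds by Corollary \ref{CorCheb}.

Conversely, suppose that $b=D_n(a)$ and $b+1=D_m(a+1)$. Since $a$ is transcendental over $R$, we have
$$
D_m(T+1)=D_n(T)+1\quad\mbox{in }\F_p[T].
$$
The case $m=n=0$ would give $0=1$, so comparing degrees yields $m=n\ge1$. Write $n=qk$ with $q$ a power of $p$ and $p\nmid k$. Taking $q$-th roots gives $D_k(T+1)-D_k(T)=1$. The coefficient of $T^{k-1}$ on the left is $k$, which is non-zero in $\F_p$. Hence $k=1$ and $b=a^q$.
\end{proof}

\section{Uniform interpretation of the integers}\label{SecFinal}

We prove Theorem \ref{ThmMain} in three steps. We define the set $P=\{t^n:n\ge1\}$, then we define multiplication of exponents on $P$, and finally we represent integers as differences of exponents.

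\subsection{Step 1: the powers of $t$}

\begin{lemma}\label{LemmaP}
The set $P$ is defined in $\Acal_R$ by
$$
\psi(x):\quad\exists w,\ \beta(t,w)\wedge(x\mid w)\wedge(t\mid x)\wedge(t-1\mid x-1).
$$
\end{lemma}
\begin{proof}
For $x=t^n\in P$, take $w=t^q$ with $q\ge n$ a power of $p$. Conversely, $\psi(x)$ gives a factorization $t^q=xg$, and both factors are polynomials by Lemma \ref{LemmaGauss}(4). So $x=ct^n$ with $c\in R$, and $n\ge1$ because $t\mid x$. The last clause gives $t-1\mid c-1$, whence $c=1$ by Lemma \ref{LemmaGauss}(4).
\end{proof}

\subsection{Step 2: multiplication of exponents}

\begin{lemma}\label{LemmaDigits}
Let $m,n,k,q$ be positive integers with $q\ge m+k$. Then $k=mn$ if and only if $qn+1$ divides $qk+m$.
\end{lemma}
\begin{proof}
If $k=mn$, then $qk+m=m(qn+1)$. Conversely, let $qk+m=j(qn+1)$. Then $0<jq<qk+m<q(k+1)$, so $0<j\le k<q$. Also $j\equiv m\bmod q$ and $0<m<q$. Hence $j=m$, and so $k=mn$.
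\end{proof}

\begin{lemma}\label{LemmaMult}
For positive integers $m,n,k$, the formula
$$
\begin{aligned}
\mu(x,y,z):\quad\exists u,v,w,\ &\psi(u)\wedge\psi(v)\wedge\psi(w)\wedge\beta(t+ty+tyz,\ w+wu+wuv)\\
&\wedge(xz\mid w)\wedge(tu-1\mid xv-1)
\end{aligned}
$$
holds at $(x,y,z)=(t^m,t^n,t^k)$ if and only if $k=mn$.
\end{lemma}
\begin{proof}
By Lemma \ref{LemmaP} and Theorem \ref{ThmFrob}, the first line says that $u,v,w\in P$ and that
$$
w+wu+wuv=t^q+t^{q+qn}+t^{q+qn+qk}
$$
for some power $q$ of $p$. Each side is a sum of three powers of $t$ with strictly increasing exponents. So the equality means exactly that $w=t^q$, $u=t^{qn}$ and $v=t^{qk}$.

For positive integers $i,j$, we have $t^i-1\mid t^j-1$ if and only if $i\mid j$. Indeed, $t^j-1\equiv t^l-1\bmod (t^i-1)$, where $0\le l<i$ is the remainder of $j$ modulo $i$, and by Lemma \ref{LemmaGauss}(4) the polynomial $t^l-1$ is divisible by $t^i-1$ only when $l=0$. The second line therefore says that
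$$
m+k\le q\qquad\mbox{and}\qquad qn+1\mid qk+m.
$$
As there are arbitrarily large powers of $p$, Lemma \ref{LemmaDigits} finishes the proof.
\end{proof}

\subsection{Step 3: proof of Theorem \ref{ThmMain}}

Let $\phi_L(x_1,x_2)$ be $\psi(x_1)\wedge\psi(x_2)$. It defines $P^2$, which is mapped onto $\Z$ by $\theta(t^{m_1},t^{m_2})=m_1-m_2$. For pairs $\mathbf{x}=(x_1,x_2)$, $\mathbf{y}=(y_1,y_2)$ and $\mathbf{z}=(z_1,z_2)$ we take the following formulas, each in conjunction with $\phi_L$ for all of its arguments:
$$
\begin{aligned}
\phi_0(\mathbf{x}):\quad&x_1=x_2\\
\phi_1(\mathbf{x}):\quad&x_1=tx_2\\
\phi_=(\mathbf{x},\mathbf{y}):\quad&x_1y_2=x_2y_1\\
\phi_+(\mathbf{x},\mathbf{y},\mathbf{z}):\quad&x_1y_1z_2=x_2y_2z_1\\
\phi_\times(\mathbf{x},\mathbf{y},\mathbf{z}):\quad&\exists u_{11},u_{12},u_{21},u_{22},\ \bigwedge_{i,j\in\{1,2\}}\big(\psi(u_{ij})\wedge\mu(x_i,y_j,u_{ij})\big)\\
&\wedge(u_{11}u_{22}z_2=u_{12}u_{21}z_1).
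\end{aligned}
$$
Comparing exponents shows that the first four define the required preimages. For the last one, write $x_i=t^{m_i}$, $y_i=t^{n_i}$ and $z_i=t^{k_i}$. By Lemma \ref{LemmaMult}, $\phi_\times$ holds exactly when
$$
m_1n_1+m_2n_2+k_2=m_1n_2+m_2n_1+k_1,
$$
that is, when $\theta(\mathbf{x})\theta(\mathbf{y})=\theta(\mathbf{z})$. All these formulas are positive existential, and they are the same for every $R$ and every $p$. This proves Theorem \ref{ThmMain}.\qed

\section{More general Pell equations}

Problem 8.2 of \cite{GP} asks whether the Pell equation with an arbitrary non-constant entire parameter has only the expected solutions. This was not needed above, but Theorem \ref{ThmConic} gives an affirmative answer. As in \cite{GP}, characteristic $2$ is set aside, since the equation degenerates there.

\begin{corollary}
Assume that $\cha R\ne2$, and let $f\in\Acal_R$ be non-constant. In the ring $B=\Acal_R[\alpha]/(\alpha^2-f^2+1)$ put $\epsilon=f+\alpha$. Then $X,Y\in\Acal_R$ satisfy $X^2-(f^2-1)Y^2=1$ if and only if $X+Y\alpha=\pm\epsilon^n$ for some $n\in\Z$.
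\end{corollary}
\begin{proof}
The equation says that $\omega=X+Y\alpha$ has norm $1$, and the elements $\pm\epsilon^n$ do. For the converse, put $a=2f$ and $s=a-2$, and consider the injective $\Acal_R$-linear map
$$
\Lambda:B\to\Acal_R^2,\qquad \Lambda(U+V\alpha)=\big(U-(f-1)V,\ U+(f-1)V\big).
$$
We have $\Lambda(1)=(1,1)$, $\Lambda(\epsilon)=(1,a-1)$ and $\epsilon+\epsilon^{-1}=a$. Hence $\Lambda(\epsilon^n)=(x_n,x_{n+1})$ for all $n\in\Z$, in the notation of Theorem \ref{ThmConic}.

If $U+V\alpha$ has norm $1$, its image $(x,y)$ satisfies $y-x=sV$ and $xy-1=sV^2$, and so $(x-y)^2=s(xy-1)$. This applies to
$$
\omega^2=1+2(f^2-1)Y^2+2XY\alpha,
$$
whose image is moreover congruent to $(1,1)$ modulo $s$. By Theorem \ref{ThmConic}, $\omega^2=\epsilon^n$ for some $n$. After multiplying $\omega$ by a power of $\epsilon$ we may assume that $n\in\{0,1\}$. If $n=1$, then $1+2(f^2-1)Y^2=f$, so $2(f+1)Y^2=1$, contrary to Lemma \ref{LemmaGauss}(4). Thus $n=0$, which gives $Y=0$ and $X=\pm1$.
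\end{proof}

\end{document}
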